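# Exact Vacuum Stability Conditions and Higgs Sum Rules in the Alternative Left-Right Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, exactly at tree level, the stable vacua and the attainable Higgs spectra of the alternative left-right model. We prove that no charge-breaking minimum can accompany the electroweak vacuum, and we give necessary and sufficient conditions for this vacuum to be the global minimum. The conditions in current use are neither necessary nor sufficient. We also derive a sum rule that ties the Yukawa couplings of the 125 GeV Higgs to the scalar masses. Three $CP$-even Higgs bosons, one $CP$-odd and one charged Higgs boson can be of order 100 GeV, with the fermion and $W$ couplings of the 125 GeV state within 2% of their standard model values. The other pseudoscalar and the other charged Higgs cannot be that light. If the 125 GeV state is the lightest $CP$-even one and has standard-model-like top and $W$ couplings, both exceed 292 (382) GeV for $\kappa_b/\kappa_t\le1.2$ (1.1). The charged Higgs contributions to $H\to\gamma\gamma$ are fixed by the masses and Yukawa couplings.

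## I. Introduction

Left-right models explain the parity violation of the standard model (SM) by spontaneous symmetry breaking [1]. In their conventional form, flavor-changing neutral currents force the extra Higgs bosons to be very heavy. The alternative left-right model (ALRM) [2] removes these currents by pairing $u_R$ with an exotic quark $d'_R$, and so opens the possibility of a light Higgs sector.

Ashry and Khalil [3] studied this possibility. They imposed copositivity conditions on the potential and scanned its parameters. They concluded that three $CP$-even, two $CP$-odd and two charged Higgs bosons can all be of order 100 GeV while the signal strengths remain SM-like. The spectrum was studied further in [4–6]. Frank et al. [7] revisited boundedness from below and the conditions for a charge-preserving vacuum. The most recent analysis, by Deka et al. [8], collects these conditions in its Eq. (12) and adds unitarity and renormalization group constraints. Both [3] and [8] require $\lambda_2\le0$ and $\alpha_2\ge\alpha_3$. To our knowledge, neither an exact criterion for the global minimum nor an exact description of the allowed masses and couplings has been given.

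In this paper we supply both, for the potential used in all these works. Theorem 1 excludes charge-breaking minima, and Theorem 2 decides absolute stability. Theorems 3 and 4 characterize the attainable masses and Higgs couplings. Together they establish the part of the light spectrum of [3] that is compatible with SM-like couplings and exclude the rest.

Several ideas come from earlier work. The incompatibility of neutral and charge-breaking minima is known in the two-Higgs-doublet model [9]. The vacua of the triplet left-right model were studied in [10]. Our coupling sum rule is related to the observation of Hall and Harigaya [11] that spontaneously broken parity removes the quartic coupling of the left-handed doublet.

Section II defines the model, and Sec. III contains the results on the vacuum, masses and couplings. Section IV treats the diphoton decay, and Sec. V the implications for the LHC. We conclude in Sec. VI. The stability proofs are in the Appendix.

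## II. Alternative Left-Right Symmetric Model

The gauge group is $SU(3)_C\times SU(2)_L\times SU(2)_R\times U(1)_{(B-L)/2}$. The scalars are a bidoublet and two doublets,

$$
\Phi=\begin{pmatrix}\phi_1^0&\phi_1^+\\ \phi_2^-&\phi_2^0\end{pmatrix},\qquad
\chi_{L,R}=\begin{pmatrix}\chi_{L,R}^+\\ \chi_{L,R}^0\end{pmatrix}.
$$

A global symmetry distinguishes $\Phi$ from $\tilde\Phi=\tau_2\Phi^*\tau_2$. Up quarks and charged leptons get their masses from $\phi_2^0$, down quarks from $\chi_L^0$, and the exotic fermions from $\chi_R^0$.

Write $N=\mathrm{Tr}\,\Phi^\dagger\Phi$ and $\Sigma=|\chi_L|^2+|\chi_R|^2$. The potential is [3]

$$
\begin{aligned}
V={}&-\mu_1^2N-\mu_2^2\Sigma+\lambda_1N^2+\lambda_2|\mathrm{Tr}\,\Phi^\dagger\tilde\Phi|^2+\lambda_3(|\chi_L|^4+|\chi_R|^4)+2\lambda_4|\chi_L|^2|\chi_R|^2\\
&+2\alpha_1N\Sigma+2\alpha_2(|\Phi^\dagger\chi_L|^2+|\Phi\chi_R|^2)+2\alpha_3(|\tilde\Phi^\dagger\chi_L|^2+|\tilde\Phi\chi_R|^2)\\
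&+\mu_3(\chi_L^\dagger\Phi\chi_R+\text{h.c.}).
\end{aligned}\tag{1}
$$

It is invariant under $\chi_{L,R}\to U_{L,R}\chi_{L,R}$, $\Phi\to U_L\Phi U_R^\dagger$ with $U_{L,R}\in U(2)$. The electroweak vacuum is

$$
\langle\phi_1^0\rangle=0,\qquad \langle\phi_2^0\rangle=\frac{k}{\sqrt2},\qquad \langle\chi_{L,R}^0\rangle=\frac{v_{L,R}}{\sqrt2},\tag{2}
$$

with $k>0$ and $v_R>v_L>0$. We set $v^2=k^2+v_L^2=(246\text{ GeV})^2$, $u^2=k^2+v_R^2$ and $\tan\beta=k/v_L$.

## III. Higgs Sector in the ALRM

### A. Symmetry breaking

Define

$$
\alpha_{12}=\alpha_1+\alpha_2,\quad \alpha_{13}=\alpha_1+\alpha_3,\quad \lambda_{12}=\lambda_1+2\lambda_2,\quad \epsilon=\lambda_4-\lambda_3,\quad \delta=\alpha_3-\alpha_2,
$$

$$
N_0=\frac{k^2}{2},\quad \Sigma_0=\frac{v_L^2+v_R^2}{2},\quad c=\frac{v_Lv_R}{\sqrt2\,k},\quad q(X,Y)=\lambda_1X^2+2\alpha_{12}XY+\lambda_3Y^2 .
$$

The stationarity conditions at (2) are

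$$
\mu_3=-2\epsilon c,\qquad \mu_1^2=2\lambda_1N_0+2\alpha_{12}\Sigma_0-2\epsilon c^2,\qquad \mu_2^2=2\lambda_3\Sigma_0+2\alpha_{12}N_0 .\tag{3}
$$

We use $\Phi\Phi^\dagger+\tilde\Phi\tilde\Phi^\dagger=\Phi^\dagger\Phi+\tilde\Phi^\dagger\tilde\Phi=N\mathbb 1$ and $|\mathrm{Tr}\,\Phi^\dagger\tilde\Phi|=2|\det\Phi|$. Completing squares then gives, for all field values,

$$
V+E=q(N-N_0,\Sigma-\Sigma_0)+2\epsilon\|\chi_L\chi_R^\dagger-c\,\Phi\|^2+4\lambda_2|\det\Phi|^2+2\delta\big(|\tilde\Phi^\dagger\chi_L|^2+|\tilde\Phi\chi_R|^2\big).\tag{4}
$$

Here $E=q(N_0,\Sigma_0)$ and $\|X\|^2=\mathrm{Tr}\,X^\dagger X$. Each term on the right vanishes at (2), so the vacuum energy is $-E$.

We call the vacuum *stable* if all physical squared masses are positive, the quartic part $V_4$ is positive on nonzero fields, and $V\ge-E$ everywhere. As shown in Sec. III B, positive squared masses require $\epsilon>0$, hence $\mu_3<0$, and a positive definite $q$.

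**Theorem 1.** *Let $\lambda_4>\lambda_3$ and $\mu_3\neq0$, with the other parameters arbitrary. Then every local minimum of $V$ conserves electric charge. More precisely, a $U(2)\times U(2)$ transformation brings it to the form*

$$
\Phi=\mathrm{diag}(a,b),\qquad \chi_L=(0,l)^T,\qquad \chi_R=(0,r)^T .\tag{5}
$$

Charge conservation therefore imposes no further constraint on the couplings. The competing vacua are neutral ones in which $\phi_1^0$ condenses.

To state when they are harmless, call a triple $(z_1,z_2,z_3)$ *admissible* if

$$
z_i\ge-1\quad(i=1,2,3),\qquad 1+z_1+z_2+z_3+\sqrt{2(1+z_1)(1+z_2)(1+z_3)}\ge0 .
$$

Call it *strictly admissible* if all four inequalities are strict. Set $\lambda_+=(\lambda_3+\lambda_4)/2$ and $\Delta=\lambda_1\lambda_+-\alpha_{13}^2$, and define the polynomials

$$
\begin{gathered}
A(b)=\mu_1^2-2\lambda_{12}b^2,\qquad B(b)=\mu_2^2-\mu_3b-2\alpha_{12}b^2,\\
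x_b=\frac{\lambda_+A-\alpha_{13}B}{2\Delta},\qquad \Sigma_b=\frac{\lambda_1B-\alpha_{13}A}{2\Delta},\\
P(b)=E-\mu_1^2b^2+\lambda_1b^4-\tfrac12(Ax_b+B\Sigma_b).
\end{gathered}\tag{6}
$$

The last three are needed only for $\Delta>0$. The degree of $P$ is at most four.

**Theorem 2.** *Suppose that all physical squared masses at (2) are positive. The vacuum is stable if and only if the following four conditions hold.*

*(i) The triple $\Big(\dfrac{\lambda_{12}}{\lambda_1},\dfrac{\alpha_{12}}{\sqrt{\lambda_1\lambda_3}},\dfrac{\alpha_{13}}{\sqrt{\lambda_1\lambda_3}}\Big)$ is strictly admissible.*

*(ii) The triple $\Big(\dfrac{\alpha_{13}}{\sqrt{\lambda_1\lambda_3}},\dfrac{-\mu_1^2}{2\sqrt{\lambda_1E}},\dfrac{-\mu_2^2}{2\sqrt{\lambda_3E}}\Big)$ is admissible.*

*(iii) $\mu_1^2\le2\sqrt{(\lambda_1+\lambda_2)E}$.*

*(iv) Either $\Delta\le0$, or $P(b)\ge0$ at every root $b>0$ of the cubic $P'$ for which $x_b>0$ and $\Sigma_b>0$.*

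*For $\lambda_2\ge0$, conditions (i) and (ii) suffice. All four conditions hold if $\lambda_2\ge0$ and $\delta\ge0$. They also hold if the matrix*

$$
\Lambda=\begin{pmatrix}\lambda_1&\lambda_{12}&\alpha_{13}\\ \lambda_{12}&\lambda_1&\alpha_{12}\\ \alpha_{13}&\alpha_{12}&\lambda_3\end{pmatrix}\tag{7}
$$

*is positive definite.*

The conditions $\lambda_2\le0$ and $\delta\le0$ of [3, 8] thus discard all but the corner of the quadrant in which stability is automatic.

The published conditions are also insufficient. Take

$$
\lambda_1=1,\quad \lambda_3=\alpha_{12}=\alpha_{13}=0.8,\quad \epsilon=0.01,\quad (k,v_L,v_R)=(0.22,\,0.11,\,10)\text{ TeV}.
$$

In TeV units, $\mu_1^2=79.808$, $\mu_2^2=80.048$, $\mu_3=-0.0707$ and $E=2002.42$. For $-0.5\le\lambda_2\le0$, all squared masses are positive and the stability conditions of [3, 8] are satisfied. Nevertheless (iii) fails, and the vacuum is false, for $\lambda_2<-0.205$.

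The same example shows that (iv) cannot be dropped. Choose $\lambda_2\simeq-0.2048$ so that (iii) is an equality. Conditions (i) and (ii) then hold, and the point $a^2=b^2=E/\mu_1^2$, $\Sigma=0$ has energy $-E$. The slope there along $l=r$ is

$$
\partial V/\partial\Sigma=4\alpha_{12}b^2-\mu_2^2+\mu_3b\simeq-0.11\text{ TeV}^2,
$$

so lower energies exist nearby.

Finally, take $\alpha_{12}=\alpha_{13}=-0.8$ and $\lambda_2=-0.3$. The conditions of [8] still hold, but $V_4=-0.1N^2$ along $a=b$, $l=0$, $\Sigma=N$. This potential is unbounded from below.

### B. Higgs masses and mixing

The mass formulas below are known [3, 5]. We rederive them from (4), which exposes their structure.

**1. Charged Higgs bosons.** The quadratic terms are

$$
\Big(\delta+\frac{\epsilon v_R^2}{k^2}\Big)|k\chi_L^+-v_L\phi_1^+|^2+\Big(\delta+\frac{\epsilon v_L^2}{k^2}\Big)|k\chi_R^+-v_R\phi_2^+|^2 .
$$

Hence

$$
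M_{H_1^\pm}^2=v^2\Big(\delta+\frac{\epsilon v_R^2}{k^2}\Big),\qquad M_{H_2^\pm}^2=u^2\Big(\delta+\frac{\epsilon v_L^2}{k^2}\Big).\tag{8}
$$

**2. $CP$-odd Higgs bosons.** The field $\phi_1^0$ does not mix. It contains a degenerate scalar $H_1$ and pseudoscalar $A_1$. The other pseudoscalar $A_2$ gets its mass from the $\epsilon$ term alone. With $w=(-v_Lv_R/k,\ v_R,\ v_L)^T$,

$$
M_{A_1}^2=M_{H_1}^2=2\epsilon c^2+2\delta\Sigma_0+4\lambda_2N_0,\qquad M_{A_2}^2=\epsilon|w|^2 .\tag{9}
$$

The scale that will control the Higgs couplings is $M_*^2=\epsilon(v_R^2-v_L^2)$. By (8) and (9),

$$
M_*^2=\sin^2\!\beta\,\Big(M_{H_1^\pm}^2-\frac{v^2}{u^2}M_{H_2^\pm}^2\Big)=\frac{k^2(v_R^2-v_L^2)}{v^2v_R^2+k^2v_L^2}\,M_{A_2}^2 .\tag{10}
$$

In particular,

$$
M_{H_1^\pm}>\frac{M_*}{\sin\beta},\qquad M_{A_2}>\frac{M_*}{\sin\beta}.\tag{11}
$$

**3. $CP$-even Higgs bosons.** Let $h=(h_\Phi,h_L,h_R)^T$ be the canonically normalized real fluctuations of $\phi_2^0,\chi_L^0,\chi_R^0$. Their mass matrix $\mathcal M$ is given by

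$$
\mathcal M=K+\epsilon\,ww^T,\qquad \tfrac12h^TKh=q(kh_\Phi,\ v_Lh_L+v_Rh_R).\tag{12}
$$

Since $v_R\ne v_L$, the forms $kh_\Phi$, $v_Lh_L+v_Rh_R$ and $w\cdot h$ are independent. Thus $\mathcal M>0$ exactly when $\epsilon>0$ and $q$ is positive definite.

As $\lambda_1,\alpha_{12},\lambda_3$ vary, $K$ runs over all real symmetric matrices that annihilate $n=(0,v_R,-v_L)^T$. At fixed $\epsilon$, the only constraint on $\mathcal M$ is therefore

$$
\mathcal M\,n=M_*^2\,w .\tag{13}
$$

Let $m_1\le m_2\le m_3$ be the masses obtained from $\mathcal M$, and define

$$
m_0^2=M_*^2\,\frac{v_R^2-v_L^2}{v_R^2+v_L^2},\qquad f_{ij}=m_i^2m_j^2-m_0^2(m_i^2+m_j^2)+m_0^2M_{A_2}^2 .
$$

**Theorem 3.** *Fix the vevs. Positive numbers $M_{H_1^\pm},M_{H_2^\pm},M_{A_1},M_{A_2},m_1,m_2,m_3$ are the masses at (2) for some potential (1) if and only if the two expressions in (10) agree and*

$$
f_{13}\le0\le\min(f_{12},f_{23}).\tag{14}
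$$

*Every such spectrum obeys $m_1\le m_0<M_*$ and $m_3\ge M_{A_2}$.*

*Proof.* The values of $M_{A_2},M_{H_2^\pm},M_{A_1}$ can be prescribed freely, and they fix $\epsilon,\delta,\lambda_2$ in turn. Then $M_{H_1^\pm}$ is given by (10).

Let $p_i$ be the squared components of $\hat n=n/|n|$ in an eigenbasis of $\mathcal M$. Equation (13) gives

$$
\sum_ip_i=1,\qquad \sum_ip_im_i^2=m_0^2,\qquad \sum_ip_im_i^4=m_0^2M_{A_2}^2 .\tag{15}
$$

Conversely, suppose that weights $p_i\ge0$ satisfy (15). Put $D=\mathrm{diag}(m_i^2)$ and $\nu_i=\sqrt{p_i}$. The pairs $(\nu,D\nu)$ and $(\hat n,M_*^2w/|n|)$ have the same Gram matrix, so an orthogonal matrix $O$ maps the first to the second. Then $\mathcal M=ODO^T$ satisfies (13).

Such weights exist exactly when the point $(m_0^2,m_0^2M_{A_2}^2)$ lies in the convex hull of the points $(m_i^2,m_i^4)$. This means that it lies on or above the chords 12 and 23 and on or below the chord 13, which is (14). The point is strictly above the parabola because $M_{A_2}>m_0$, so the criterion also covers degenerate masses.

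Finally, $m_1\le m_0$ follows from (15), and $m_3\ge M_{A_2}$ follows from $K\ge0$. ∎

Theorem 2 selects the stable vacua among these spectra. For masses far below $v_R$, it reduces to a single inequality. Let $\lambda_e=\lambda_1-\alpha_{12}^2/\lambda_3>0$.

**Corollary.** *Let $v_R\to\infty$ with $k,v_L,M_{A_2},M_{H_2^\pm},M_{A_1},\lambda_1,\lambda_e$ fixed and $\lambda_3v_R^2$ bounded away from zero. For sufficiently large $v_R$, the vacuum is stable if*

$$
M_{H_2^\pm}^2-M_{A_1}^2<2\lambda_ek^2,\tag{16}
$$

*and it is not stable if the opposite strict inequality holds. Moreover, $2\lambda_ek^2\le M_H^2/T_\Phi^2$ for any eigenstate $H$ of $\mathcal M$ with $h_\Phi$ component $T_\Phi\neq0$.*

This is the counterpart of the boundedness condition of the inert doublet model [12], but here the Higgs mass limits the splitting. For $\tan\beta=2$, an SM top coupling and $M_{A_1}=100$ GeV, it gives $M_{H_2^\pm}\lesssim172$ GeV.

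### C. Couplings of the SM-like Higgs

Write a unit eigenvector of $\mathcal M$, with mass $M_H$, as

$$
T=(T_\Phi,T_L,T_R)^T=\frac1v\,(k\kappa_t,\ v_L\kappa_b,\ v_R\kappa_R)^T .
$$

Then $\kappa_t=\kappa_\tau$, $\kappa_b$ and $\kappa_R$ are its couplings to $t$ and $\tau$, to $b$, and to the exotic fermions, each in units of the fermion mass over $v$. Its $W$ coupling relative to the SM is $\kappa_V=\kappa_t\sin^2\beta+\kappa_b\cos^2\beta$. Set $\bar\kappa=\kappa_b+\kappa_R-\kappa_t$.

**Theorem 4.** *Fix the vevs and $\epsilon>0$. There is a stable vacuum in which $\mathcal M$ has an eigenstate of mass $M_H$ and couplings $\kappa_t,\kappa_b,\kappa_R$ if and only if*

$$
k^2\kappa_t^2+v_L^2\kappa_b^2+v_R^2\kappa_R^2=v^2,\tag{17}
$$

$$
\boxed{M_H^2(\kappa_b-\kappa_R)=M_*^2(\kappa_b+\kappa_R-\kappa_t)},\tag{18}
$$

$$
\epsilon\,v_L^2v_R^2\,\bar\kappa^2<v^2M_H^2 .\tag{19}
$$

*These relations hold whenever $\mathcal M>0$, whether or not the minimum is global.*

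*Proof.* Equation (17) is $|T|=1$. We have

$$
T\cdot n=\frac{v_Lv_R}{v}(\kappa_b-\kappa_R),\qquad T\cdot w=\frac{v_Lv_R}{v}\,\bar\kappa .
$$

The scalar product of (13) with $T$ is therefore (18). Since $w$ is not parallel to $n$, the vector $n$ is not an eigenvector of $\mathcal M$. It spans the kernel of $K\ge0$, so $T^TKT>0$. This is (19).

Conversely, let $z=M_H^2T-\epsilon(w\cdot T)w$. Equation (18) gives $z\cdot n=0$, and (19) gives $z\cdot T>0$. Hence $e=T\times n\neq0$. For any $\eta>0$, put

$$
K=\frac{zz^T}{z\cdot T}+\eta\,ee^T .\tag{20}
$$

This matrix is positive semidefinite of rank two, with $Kn=0$ and $KT=z$. It defines a positive definite $q$ for which $\mathcal MT=M_H^2T$. Now take $\delta=\lambda_2=0$. All the squared masses (8) and (9) are positive, and the vacuum is stable by Theorem 2. ∎

Exact SM couplings are impossible at finite $M_*$. Indeed, $\kappa_t=\kappa_b=1$ forces $\kappa_R=0$ by (17), and then $M_H=0$ by (18).

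The construction also provides a light spectrum. Take $v_R=10$ TeV, $\tan\beta=10$, $M_*=1$ TeV, $M_H=125$ GeV and $\kappa_R=\delta=\lambda_2=0$. Then $\kappa_b/\kappa_t=64/63$, condition (19) holds, and

$$
M_{H_1}=M_{A_1}\simeq M_{H_2^\pm}\simeq100\text{ GeV}.
$$

As $\eta$ increases from $0$ to $\infty$, the lower eigenvalue of $\mathcal M$ on $T^\perp$ rises continuously from zero to

$$
\frac{m_0^2-M_H^2t^2}{1-t^2}\ge m_0^2,\qquad t=T\cdot\hat n .
$$

One more $CP$-even state can thus be given any mass below $m_0\simeq1$ TeV. Three $CP$-even states, $A_1$ and $H_2^\pm$ can all be of order 100 GeV in a stable vacuum, with $\kappa_t,\kappa_b,\kappa_V$ within 2% of unity.

## IV. ALRM Effects in $H\to\gamma\gamma$ Decay

Define the trilinear couplings by $V\supset g_iHH_i^+H_i^-$, and write $vKT=(ka_N,\ v_La_\Sigma,\ v_Ra_\Sigma)^T$. Inserting $\phi_2^+=v_RH_2^+/u$ and $\chi_R^+=-kH_2^+/u$ into (4) gives

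$$
vg_2=\frac{v_R^2a_N+k^2a_\Sigma}{u^2}+2\epsilon v_L^2\kappa_b+2\delta(k^2\kappa_t+v_R^2\kappa_R).
$$

The first and third components of $\mathcal MT=M_H^2T$ read

$$
a_N=M_H^2\kappa_t+\frac{\epsilon v_L^2v_R^2}{k^2}\bar\kappa,\qquad a_\Sigma=M_H^2\kappa_R-\epsilon v_L^2\bar\kappa .
$$

Eliminating $\delta$ with (8), and exchanging left and right to obtain $g_1$, we find

$$
\begin{aligned}
vg_2&=\frac{(v_R^2\kappa_t+k^2\kappa_R)M_H^2+2(k^2\kappa_t+v_R^2\kappa_R)M_{H_2^\pm}^2}{u^2}+\frac{\epsilon v_L^2u^2}{k^2}(\kappa_b-\kappa_t-\kappa_R),\\
vg_1&=\frac{(v_L^2\kappa_t+k^2\kappa_b)M_H^2+2(k^2\kappa_t+v_L^2\kappa_b)M_{H_1^\pm}^2}{v^2}+\frac{\epsilon v_R^2v^2}{k^2}(\kappa_R-\kappa_t-\kappa_b).
\end{aligned}\tag{21}
$$

These formulas are exact. Since (10) fixes $\epsilon$, they contain no free quartic coupling.

Now let $v_R\to\infty$ at fixed $\beta$, $M_H$ and charged Higgs masses. Then $\kappa_R=O(v/v_R)$ by (17), and $M_{H_1^\pm}\sin\beta\to M_*$. Using (18) in (21), we obtain

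$$
vg_2\to\frac{\kappa_VM_H^2}{\sin^2\beta},\qquad vg_1\to\kappa_VM_H^2\cot^2\beta .
$$

The $W'$ and $d'$ loops vanish in this limit. Neglecting the light fermions, the one-loop amplitude [13] becomes

$$
\mathcal A=\kappa_VF_1+\frac43\kappa_tF_{1/2}+\frac{\kappa_VM_H^2}{2\sin^2\beta}\left[\frac{F_0(x_2)}{M_{H_2^\pm}^2}+\cos^2\!\beta\,\frac{F_0(x_1)}{M_{H_1^\pm}^2}\right].\tag{22}
$$

Here $F_1\simeq-8.32$, $F_{1/2}\simeq1.38$ and $x_i=M_H^2/4M_{H_i^\pm}^2$. For $0<x\le1$,

$$
F_0(x)=\frac{\arcsin^2\!\sqrt x-x}{x^2}\ge\frac13 .
$$

Both charged Higgs loops therefore oppose the $W$ loop, and they cannot be tuned away at fixed masses. For $\kappa_V\simeq\kappa_t\simeq1$ and large $\tan\beta$, an $H_2^\pm$ of 100 GeV lowers the diphoton width by about 10%. At 200 GeV the reduction is about 2%.

## V. Signatures at the LHC

The sum rule is tested by a ratio in which the production rate and the total width cancel:

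$$
R=\frac{\mathrm{BR}(H\to b\bar b)/\mathrm{BR}(H\to\tau^+\tau^-)}{\text{its SM value}}=\rho^2,\qquad \rho=\frac{\kappa_b}{\kappa_t}.
$$

We take $M_H=125$ GeV and assume $\kappa_t\ge0.9$, $\kappa_V\ge0.9$ and $v_R\ge7.5$ TeV. The last assumption follows from the limit $M_{W'}\gtrsim2.5$ TeV, with $g_R=g_L$, adopted in [3].

Equation (17) can be written as

$$
\kappa_V^2+\sin^2\!\beta\cos^2\!\beta\,(\kappa_b-\kappa_t)^2+\frac{v_R^2}{v^2}\kappa_R^2=1 .
$$

Hence $\xi=\kappa_R/\kappa_t$ satisfies $|\xi|<0.016$, and (18) becomes

$$
\frac{M_*^2}{M_H^2}=\frac{\rho-\xi}{\rho-1+\xi}.\tag{23}
$$

Suppose that $H$ is the lightest eigenstate of $\mathcal M$, as assumed in [3, 5, 8]. Theorem 3 gives $M_*>M_H$, and (23) then forces $\rho>0.984$. It follows that

$$
M_*^2\ge M_H^2\,\frac{\rho-0.016}{\rho-0.984}.\tag{24}
$$

The same bound holds for any mass ordering if $\rho>0.016$. Its right side decreases with $\rho$, which gives the following limits.

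| Upper limit on $\kappa_b/\kappa_t$ | 1.3 | 1.2 | 1.1 | 1.05 |
|---|---|---|---|---|
| Lower limit on $M_*$ (GeV) | 251 | 292 | 382 | 494 |

By (11) and Theorem 3, each of $M_{H_1^\pm}$, $M_{A_2}$ and $m_3$ exceeds $M_*/\sin\beta$. The limits on $M_*$ are optimal up to the small allowance for $\xi$: for these values of $\rho$, Theorem 4 with $\kappa_R=0$ gives stable vacua with $M_*^2=M_H^2\rho/(\rho-1)$.

The scan in [3] covered charged Higgs masses between 100 and 300 GeV and treated the $b\bar b$ width as nearly standard. Under the assumptions above, (24) gives $R>1.4$ throughout that range, and $R>2.5$ for $M_{H_1^\pm}\le200$ GeV. An $H_1^\pm$ or $A_2$ of order 100 GeV is thus incompatible with SM-like rates when $H$ is the lightest state.

The only other way to have $|\rho|\simeq1$ is a bottom coupling of the wrong sign. For $-1.2\le\rho\le-0.8$, Eq. (23) gives $82\text{ GeV}<M_*<94$ GeV. Theorem 3 then requires an additional $CP$-even scalar below 94 GeV.

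The quark couplings of $H_1^\pm$ are those of a type II two-Higgs-doublet model, for which $B\to X_s\gamma$ gives a stronger limit of 570–800 GeV [14]. That limit does not carry over directly to $A_2$, because

$$
M_{H_1^\pm}^2-M_{A_2}^2=\delta v^2-\epsilon v_L^2
$$

and Theorem 2 allows $\delta>0$. Equation (24) constrains $A_2$ for either sign of $\delta$.

## VI. Conclusions

We have obtained necessary and sufficient conditions for the stability of the ALRM vacuum and shown that charge breaking never threatens it. We have also characterized the attainable scalar masses and Higgs couplings. With an SM-like lightest Higgs, three $CP$-even states, $A_1$ and $H_2^\pm$ can be light. The states $A_2$ and $H_1^\pm$ and the heaviest $CP$-even scalar are bounded from below through the $b\bar b/\tau^+\tau^-$ ratio. When $v_R$ is far above their masses, stability limits the splitting between $H_2^\pm$ and $A_1$, and a light $H_2^\pm$ lowers the diphoton width by a calculable amount.

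These are tree-level results for the potential (1), apart from the one-loop amplitude (22). The sum rule relies on the left-right exchange symmetry of (1), which fermion loops break. Unitarity bounds [8], direct searches and dark matter constraints must be imposed in addition. We have not computed the lifetimes of the false vacua.

## Appendix

We use the following criterion [15].

**Copositivity criterion.** *Let $C$ be a real symmetric $3\times3$ matrix with positive diagonal. Then $y^TCy\ge0$ for all entrywise nonnegative $y$ if and only if the triple $C_{ij}/\sqrt{C_{ii}C_{jj}}$, $i<j$, is admissible. The form is positive for all nonzero such $y$ if and only if the triple is strictly admissible.*

By the singular value decomposition, we may take $\Phi=\mathrm{diag}(a_1,a_2)$ with $a_j\ge0$. Write $\chi_L=(l_1,l_2)^T$, $\chi_R=(r_1,r_2)^T$ and

$$
s_j=|l_j|^2+|r_j|^2,\qquad d_j=|r_j|^2-|l_j|^2 .
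$$

Then $\Sigma=s_1+s_2$ and $4|\chi_L|^2|\chi_R|^2=\Sigma^2-(d_1+d_2)^2$. The potential becomes

$$
V=U-\frac\epsilon2(d_1+d_2)^2+2\delta\big(s_1|a_2|^2+s_2|a_1|^2\big)+2\mu_3\sum_j\mathrm{Re}(l_j^*a_jr_j),\tag{A1}
$$

where $U$ depends only on $|a_1|^2$, $|a_2|^2$ and $\Sigma$. This formula remains valid for complex $a_j$.

### 1. Proof of Theorem 1

Consider a local minimum. If $s_1=0$ or $s_2=0$, it has the form (5) after a possible exchange of the indices. Suppose therefore that $s_1,s_2>0$.

Multiply $(l_1,r_1)$ by $\sqrt{1+t/s_1}$ and $(l_2,r_2)$ by $\sqrt{1-t/s_2}$. This leaves $\Sigma$ fixed, and (A1) gives

$$
V(t)=V(0)+V'(0)\,t-\frac\epsilon2\Big(\frac{d_1}{s_1}-\frac{d_2}{s_2}\Big)^2t^2 .
$$

Since $\epsilon>0$ and $t=0$ is a local minimum, we need $V'(0)=0$ and

$$
d_1/s_1=d_2/s_2 .\tag{A2}
$$

Thus $V(t)$ is constant. The points of the path near $t=0$ are then local minima too, so the complex derivatives $\partial V/\partial a_j$ vanish there. These derivatives are affine in $t$. Setting their slopes to zero gives

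$$
\mu_3\,l_j^*r_j/s_j=2\delta a_j,\qquad j=1,2 .\tag{A3}
$$

Since $4|l_jr_j|^2=s_j^2-d_j^2$, Eq. (A2) implies $|l_1r_1|/s_1=|l_2r_2|/s_2$. There are two cases.

If $\delta\neq0$, Eq. (A3) gives $a_1=a_2$ and then $l_1^*r_1/s_1=l_2^*r_2/s_2$. Together with (A2), this makes $(l_1,r_1)$ proportional to $(l_2,r_2)$. Hence $\chi_L$ and $\chi_R$ are parallel, while $\Phi\propto\mathbb 1$. A transformation with $U_L=U_R$ produces (5).

If $\delta=0$, Eq. (A3) gives $l_jr_j=0$. By (A2), one of the doublets vanishes, say $\chi_L$. Both components of $\chi_R$ are then nonzero. Stationarity with respect to $\chi_L$ requires $\mu_3\Phi\chi_R=0$, so $\Phi=0$. A rotation of $\chi_R$ produces (5). ∎

### 2. Proof of Theorem 2

*The quartic part.* We have

$$
V_4=q(N,\Sigma)+2\epsilon|\chi_L|^2|\chi_R|^2+4\lambda_2a_1^2a_2^2+2\delta(s_1a_2^2+s_2a_1^2).
$$

At fixed $a_j$ and $\Sigma$, the $\epsilon$ term is nonnegative and the last term is linear in $s_1$. The minimum is therefore attained with $\chi_L=0$ and with $s_1=0$ or $s_2=0$. This is a configuration (5) with $l=0$. Putting $x=a^2$ and $y=b^2$, its value is $(x,y,\Sigma)\Lambda(x,y,\Sigma)^T$. Hence $V_4>0$ is equivalent to (i).

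*Reduction to neutral fields.* Assume (i). Then $V$ attains a global minimum, which has the form (5) by Theorem 1. As $\mu_3<0$, we may choose $a,b,l,r\ge0$. On such fields, (4) reads

$$
V+E=F(x,y,\Sigma)+2\epsilon(lr-cb)^2,\qquad 0\le lr\le\Sigma/2,\tag{A4}
$$

where, with $\zeta=(x,\ y-N_0,\ \Sigma-\Sigma_0)^T$,

$$
F=q(x+y-N_0,\Sigma-\Sigma_0)+2x(\epsilon c^2+\delta\Sigma+2\lambda_2y)=M_{A_1}^2x+\zeta^T\Lambda\zeta .\tag{A5}
$$

We examine four families of configurations.

**(a) $x=0$.** Here $V+E\ge0$, since $q$ is positive definite and $\epsilon>0$.

**(b) $y=0$.** The minimum over $lr$ is at $lr=0$, where

$$
V+E=\lambda_1x^2+2\alpha_{13}x\Sigma+\lambda_3\Sigma^2-\mu_1^2x-\mu_2^2\Sigma+E .
$$

Homogenize this polynomial with a third nonnegative variable. By the copositivity criterion, it is nonnegative for all $x,\Sigma\ge0$ exactly when (ii) holds.

**(c) $\Sigma=0$.** Here $V=-\mu_1^2N+\lambda_1N^2+4\lambda_2xy$. At fixed $N$ this is linear in $xy\in[0,N^2/4]$. The endpoint $xy=0$ is covered by (a), because the expression is symmetric in $x$ and $y$. The other endpoint gives $V=-\mu_1^2N+(\lambda_1+\lambda_2)N^2$, with $\lambda_1+\lambda_2>0$ by (i). This is at least $-E$ for all $N\ge0$ exactly when (iii) holds.

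**(d) $l=r$.** Here $V+E$ equals

$$
G=\lambda_1x^2+2\alpha_{13}x\Sigma+\lambda_+\Sigma^2-A(b)x-B(b)\Sigma+\lambda_1b^4-\mu_1^2b^2+E .
$$

For $\Delta>0$, its unique stationary point in $(x,\Sigma)$ is $(x_b,\Sigma_b)$, where $G=P(b)$. Whenever $x_b,\Sigma_b>0$, the number $P(b)$ is a value of $V+E$. So (iv) is necessary.

*Sufficiency.* Assume (i)–(iv), and suppose that $V+E<0$ at the global minimum. By (a)–(c), we have $x,y,\Sigma>0$ there. By (A4), $lr=\min(cb,\Sigma/2)$.

Suppose that $cb<\Sigma/2$. The choice $lr=cb$ is then possible for all nearby $(x,y,\Sigma)$, so the point is an interior local minimum of the quadratic polynomial $F$. Hence $\Lambda\ge0$. Equation (A5) now gives $F\ge M_{A_1}^2x>0$, a contradiction.

Therefore $lr=\Sigma/2$, so $l=r$, and the point is an interior minimum of $G$. This requires $\Delta\ge0$.

If $\Delta=0$, then $G$ is constant on a line through the point in the $(x,\Sigma)$ plane. This line leaves the positive quadrant through $x=0$ or $\Sigma=0$, contradicting (a) or (c).

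If $\Delta>0$, then $(x,\Sigma)=(x_b,\Sigma_b)$, and both remain positive for nearby $b$. Hence $P'(b)=0$ and $P(b)<0$, contradicting (iv). The four conditions are thus sufficient.

*Special cases.* For $\lambda_2\ge0$, drop the $\lambda_2$ term in the first form of (A5). What remains is linear in $x$ at fixed $N=x+y$, so

$$
F(x,y,\Sigma)\ge\min\{F(0,N,\Sigma),\,F(N,0,\Sigma)\}.
$$

Thus (i) and (ii) suffice. For $\lambda_2,\delta\ge0$, every term in (4) is nonnegative and $V_4\ge q(N,\Sigma)>0$. For $\Lambda>0$, condition (i) holds and (A5) gives $F\ge0$. ∎

### 3. Proof of the Corollary

By (8) and (9), both $\epsilon$ and $\delta$ are $O(v_R^{-2})$, and

$$
\lambda_2\to\bar\lambda_2=\frac{M_{A_1}^2-M_{H_2^\pm}^2}{2k^2}.
$$

Condition (16) is $\bar\lambda_2>-\lambda_e$. Since $\alpha_{12}^2/\lambda_3$ is fixed and $1/\lambda_3=O(v_R^2)$, we have $\alpha_{12}/\lambda_3=O(v_R)$. Hence $\delta\alpha_{12}/\lambda_3\to0$ and $\delta^2/\lambda_3\to0$. The Schur complement of $\lambda_3$ in $\Lambda$ therefore tends to

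$$
\begin{pmatrix}\lambda_e&\lambda_e+2\bar\lambda_2\\ \lambda_e+2\bar\lambda_2&\lambda_e\end{pmatrix}.
$$

For $-\lambda_e<\bar\lambda_2<0$ this is positive definite, and Theorem 2 gives stability at large $v_R$.

For $\bar\lambda_2\ge0$, first replace $\lambda_2$ by a constant $\lambda_2'\in(-\lambda_e,0)$ with $M_{H_2^\pm}^2+2\lambda_2'k^2>0$. The squared masses stay positive at large $v_R$, so this vacuum is stable. Restoring $\lambda_2$ adds a nonnegative term to (4).

For $\bar\lambda_2<-\lambda_e$, take $l=0$, $x=y=N/2$ and $\Sigma=\Sigma_0-\alpha_{12}(N-N_0)/\lambda_3$. At fixed $N$, this $\Sigma$ is positive for large $v_R$, and

$$
V+E=\lambda_e(N-N_0)^2+\lambda_2N^2+N(2\epsilon c^2+\delta\Sigma).
$$

The last bracket tends to a constant independent of $N$. The limit of $V+E$ is therefore negative for sufficiently large $N$, and the vacuum is not stable.

Finally, minimizing $\frac12h^T\mathcal Mh$ in (12) at fixed $h_\Phi$ gives $\lambda_ek^2h_\Phi^2$. Thus

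$$
\frac1{2\lambda_ek^2}=(\mathcal M^{-1})_{\Phi\Phi}\ge\frac{T_\Phi^2}{M_H^2}.\qquad∎
$$
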